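\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\begin{document}

\title{Sharp conditions for zero odd power variation\\ of Gaussian and non-Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m>1$ be real, and let $\delta(r)$ be the $L^2$ size of the increments of length $r$ of a process $X$. We study the odd $m$th variation
\[
\lim_{\e\to0}\e^{-1}\int_0^t|X(s+\e)-X(s)|^m\sgn(X(s+\e)-X(s))\,ds .
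\]
Suppose $X$ is Gaussian, with a covariance comparable, as a quadratic form, to that of a process with homogeneous increments and concave variance. We prove that the limit exists in probability if and only if $\delta(r)=o(r^{1/(2m)})$, and that it is then zero. This extends a criterion of Russo and Viens from odd integers to all real powers, and to non-homogeneous processes.

For Volterra integrals against a martingale whose volatility has H\"older exponent $\beta\le1/2$, we show that the exponent $1/(2m)$ must be replaced by $(1-\beta)/m$, which is sharp for all $m\ge2$. At the threshold we find a continuous process with an explicit non-zero cubic variation. It answers a question of Russo and Viens and disproves their non-Gaussian theorem as stated. Finally, we obtain the It\^o--Stratonovich formula under a Sobolev condition that is optimal for fractional Brownian motion.
\end{abstract}

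\textbf{MSC Classification}: 60G15; 60G22; 60G48; 60H05.

\section{Introduction}

This article locates the regularity at which odd power variations stop vanishing, first for Gaussian processes and then for processes driven by a martingale. We begin with the origin of the problem.

\subsection{Historical background}

In the calculus via regularization of Russo and Vallois \cite{RVa}, the obstruction to the chain rule for the symmetric integral is the cubic variation $[X,3]$ of Errami and Russo \cite{ER}. For fractional Brownian motion (fBm) with Hurst parameter $H$, the obstruction disappears exactly when $H>1/6$ \cite{CN,GNRV}.

Russo and Viens \cite{RV} went beyond fBm. We use the numbering of the arXiv version of their paper.
\begin{itemize}
\item Their Theorem 6 concerns Gaussian processes with homogeneous increments and increasing concave $\delta^2$. For odd integers $m\ge3$, it states that the $m$th variation is zero in mean square if and only if $\delta(r)=o(r^{1/(2m)})$.
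\item Their Theorems 8 and 10 extend the sufficiency alone to non-homogeneous processes and to non-integer powers respectively, under conditions on second derivatives of $\delta^2$.
\item Their Theorem 12 asserts sufficiency for $X(t)=\int G(t,u)\,dM(u)$, with only a moment assumption on $d[M]/dt$.
\item Their Corollary 15 is an It\^o formula for $f\in C^6$, under additional coercivity and concavity conditions.
\end{itemize}
They also point out that no process was known whose cubic variation exists and is non-zero.

\subsection{Specific motivations}

One would like a Gaussian criterion that holds for every real $m>1$, needs neither stationarity nor derivatives of the covariance, and decides existence as well as nullity.

The necessity calls for a new argument even when $m=3$. The proof in \cite{RV} seeks a lower bound on the first-chaos term
\[
J_1=9\delta^4(\e)\Var\Big[\e^{-1}\int_0^\e(X(T+s)-X(s))\,ds\Big].
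\]
But $J_1\le9\delta^4(\e)\delta^2(T)$, so this term tends to zero whatever the regularity. We work with the third chaos.

In the martingale case, the question is whether the Gaussian threshold survives. It does not: correlation between the volatility and the driving noise skews the increments, and the skewness can accumulate.

\subsection{Summary of results}

\begin{itemize}
\item {}[\textbf{Gaussian case:} Theorem \ref{gauss}]. Under the comparison condition (C) below, and for every real $m>1$, the odd $m$th variation exists if and only if $\delta(r)=o(r^{1/(2m)})$. It is then zero. This contains \cite[Theorems 6 and 10]{RV}, removes the technical condition from the latter, and supplies its converse.

\item {}[\textbf{Non-Gaussian case:} Theorem \ref{mart}, Proposition \ref{general}]. If the volatility has H\"older exponent $\beta\in[0,1/2]$, increments of size $o(r^{(1-\beta)/m})$ give zero variation, under a decay condition on the kernel. For odd $m$, the conclusion of \cite[Theorem 12]{RV} holds in probability, without any decay condition, if $d[M]/dt$ has Sobolev regularity above $1/2$.

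\item {}[\textbf{Non-zero variation:} Theorem \ref{limit}, Corollary \ref{sharp}]. The exponent $(1-\beta)/m$ cannot be lowered when it is at most $1/2$, as it is for all $m\ge2$. A process satisfying every hypothesis of \cite[Theorem 12]{RV} can have a strictly increasing cubic variation.

\item {}[\textbf{It\^o formula:} Theorem \ref{anti}, Corollary \ref{ito}]. In the homogeneous concave case, the formula holds for all $f\in C^3$ if and only if $\delta(r)=o(r^{1/6})$. For fBm with $1/6<H<1/2$, it holds whenever $f'$ has local Sobolev regularity $\frac1{2H}-1$, and this exponent is optimal.
\end{itemize}

\subsection{Relation with other recent work}

Hermite expansion and truncation go back to Breuer and Major \cite{BM}. Marcus and Rosen \cite{MR} proved central limit theorems for \emph{even} functions of the increments when $\delta^2$ is concave. For odd functions the correlations have both signs, and Lemma \ref{cube} is needed to exclude cancellation.

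Freezing the volatility is a standard device for power variations of Volterra processes \cite{BCP,Ch}. We combine it with a dyadic form of McLeish's mixingale decomposition \cite{Mc}. A bias of odd functionals caused by correlated volatility is known for semimartingales \cite{KP}, and the same mechanism produces the short-time skew in fractional volatility models \cite{ALV}. Schied and Zhang \cite{SZ} constructed deterministic functions with non-zero signed cubic variation along a fixed sequence of partitions; see also \cite{Co}. Our example concerns the regularized variation, with $\e\to0$ continuously.

The closest result to our It\^o formula is due to Matsuda and Perkowski \cite{MP}. By stochastic sewing, they prove convergence of trapezoidal sums for fBm when the integrand has H\"older regularity strictly above $\frac1{2H}-1$. For the one-dimensional regularized integral, we reach the endpoint and replace H\"older by Sobolev regularity. At $H=1/2$ this recovers the locally square-integrable integrands of \cite{FPS}. Theorem \ref{anti} plays the part that the decomposition of Lyons and Zheng \cite{LZ} plays for reversible Markov processes.

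Section \ref{DEF} fixes the notation. Sections \ref{GAUSS}, \ref{NGC} and \ref{STOCH} treat the Gaussian case, the non-Gaussian case and the It\^o formula.

\section{Definitions\label{DEF}}

Fix $0<T<T'$ and $m>1$. Processes are measurable and defined on $[0,T']$. We always take $t\le T$ and $\e>0$ small. Put
\[
F(x)=|x|^m\sgn x,\qquad \Delta_s=X(s+\e)-X(s),\qquad [X,m]_\e(t)=\frac1\e\int_0^tF(\Delta_s)\,ds .
\]
The \emph{odd $m$th variation} $[X,m](t)$ is the limit in probability of $[X,m]_\e(t)$, when it exists. We write $\|\cdot\|_p$ and $|\cdot|_p$ for the norms of $L^p(\Omega)$ and $L^p(\R)$, and
\[
\delta(r)=\sup_s\|X(s+r)-X(s)\|_2,\qquad \Gamma(s,s')=\E[\Delta_s\Delta_{s'}].
\]
The letter $N$ denotes a standard normal variable, and $\mathcal H^\theta$ is the $L^2$ Sobolev space of order $\theta$. Positive constants $c,C$ may change from line to line but never depend on $\e$.

A \emph{concave model} is a continuous, non-decreasing, concave function $V\not\equiv0$ on $[0,T']$ with $V(0)=0$. Extend it as a constant beyond $T'$, and then evenly. With $\nu=-V''$ on $(0,\infty)$ and $\Lambda_a(r)=(a-|r|)_+$, we have
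\begin{equation}\label{polya}
V(r)=\int\min(|r|,a)\,\nu(da)=\int(a-\Lambda_a(r))\,\nu(da).
\end{equation}
Each $\Lambda_a$ is positive definite. Hence there is a centered Gaussian process $B$ with $B(0)=0$ and $\Var[B(t)-B(s)]=V(t-s)$. These are the processes of \cite[Theorem 6]{RV}. Our hypothesis is weaker.

\begin{description}
\item[(C)] There are a concave model $V$ and a constant $L\ge1$ such that, for all finite families of times $t_i$ and reals $c_i$ with $\sum c_i=0$,
\[
L^{-1}\Var\sum c_iB(t_i)\le\Var\sum c_iX(t_i)\le L\Var\sum c_iB(t_i).
\]
\end{description}

Under (C), $\delta^2$ is comparable to $V$. For $H\le1/2$, the condition covers every process with homogeneous increments whose spectral density lies between two positive multiples of $|\lambda|^{-1-2H}$. It also covers the non-homogeneous Riemann--Liouville fBm. Indeed that process has the same Cameron--Martin space as fBm \cite{DU}, and two kernels with the same reproducing space dominate each other up to constants \cite{Ar}.

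\section{Gaussian case\label{GAUSS}}

\begin{theorem}\label{gauss}
Let $X$ be a centered Gaussian process satisfying (C), and let $m>1$ be real. The following are equivalent.
\begin{description}
\item[(i)] $\delta(r)=o(r^{1/(2m)})$ as $r\to0$.
\item[(ii)] $\sup_{t\le T}|[X,m]_\e(t)|\to0$ in $L^p(\Omega)$ for every $p<\infty$.
\item[(iii)] $[X,m](t)$ exists for some $t\in(0,T]$.
\end{description}
Moreover, for each $t>0$, the variables $[X,m]_\e(t)$ are bounded in probability as $\e\to0$ if and only if $\delta(r)=O(r^{1/(2m)})$.
\end{theorem}

\subsection{The covariance of the model}

The covariance of the $\e$-increments of $B$ at lag $r$ is
\[
\Theta(r)=\tfrac12\big[V(r+\e)+V(r-\e)-2V(r)\big].
\]
It has integral zero. The next lemma shows that in $\Theta^3$ the positive part prevails by a fixed proportion. Set
\[
K(\e)=\int_0^\e(V(\e)-V(r))^3\,dr>0 .
\]

\begin{lemma}\label{cube}
The following hold with universal constants.
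\begin{description}
\item[(a)] $|\Theta|_\infty\le V(\e)$, $|\Theta|_1\le2\e V(\e)$, and $\Theta(r)\le0$ for $|r|\ge\e$.
\item[(b)] $cK(\e)\le\int_\R\Theta^3\le\int_\R|\Theta|^3\le CK(\e)$.
\item[(c)] If $\e\le ct$ and $w$ is a bounded measurable function with $w\ge w_0>0$, then
\[
\int_0^t\!\!\int_0^tw(s)w(s')\Theta^3(s-s')\,ds\,ds'\ge c\,t\,w_0^2K(\e).
\]
\end{description}
\end{lemma}

\begin{proof}
\emph{Step 0: setup.} By \eqref{polya}, $\Theta=\int\theta_a\,\nu(da)$, where
\begin{equation}\label{theta}
\theta_a=\Lambda_a-\tfrac12\Lambda_a(\cdot-\e)-\tfrac12\Lambda_a(\cdot+\e)
=\Lambda_\e-\tfrac12\Lambda_\e(\cdot-a)-\tfrac12\Lambda_\e(\cdot+a).
\end{equation}
The two expressions agree because both have Fourier transform $2\lambda^{-2}(1-\cos a\lambda)(1-\cos\e\lambda)$. This transform is positive almost everywhere. From \eqref{theta}, $|\theta_a|_1\le2\min(a,\e)^2$, which gives the $L^1$ bound in (a). The rest of (a) follows from the Cauchy--Schwarz inequality and concavity.

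\step{Step 1: absence of cancellation.} Split $\Theta=\Theta_1+\Theta_2+\Theta_3$ according to the ranges $a\le\e/2$, $\e/2<a<2\e$ and $a\ge2\e$. All three pieces have non-negative Fourier transforms. So every integral $\int\Theta_i\Theta_j\Theta_k$ is non-negative, and $\int\Theta^3\ge\sum_i\int\Theta_i^3$.

Use the first expression in \eqref{theta} for $i=1$ and the second for $i=3$. In both cases $\Theta_i(r)=P(r)-Q(r)-Q(-r)$, where the three functions are non-negative with essentially disjoint supports. Moreover $Q$ is an average of translates of $P/2$, so $|Q|_3\le|P|_3/2$. Therefore
\[
\int\Theta_i^3\ge\tfrac34|P|_3^3\ge\tfrac35|\Theta_i|_3^3,\qquad i=1,3.
\]
For $i=2$, the quantity $\e^{-4}\int\theta_{a_1}\theta_{a_2}\theta_{a_3}$ is a continuous function of $(a_1,a_2,a_3)/\e\in[1/2,2]^3$. It is strictly positive by Step 0, hence bounded below. Since $|\theta_a|_3^3\le4\e^4$, we get
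\[
\int\Theta_2^3\ge c\,\e^4\nu((\e/2,2\e))^3\ge c|\Theta_2|_3^3 .
\]
Adding the three bounds gives $\int\Theta^3\ge c|\Theta|_3^3$.

\step{Step 2: the size of $|\Theta|_3$.} Let $D(r)=(V(\e)-V(r))_+=\int\Lambda_{\min(a,\e)}(r)\,\nu(da)$, so that $|D|_3^3=2K(\e)$. Splitting at $a=\e$ and using \eqref{theta} gives $|\Theta|_3\le4|D|_3$. On $[0,\e/2]$, monotonicity of $V$ gives $\Theta\ge D/2$. As $D$ decreases on $[0,\e]$, it follows that $|\Theta|_3^3\ge K(\e)/8$. This proves (b).

\step{Step 3: weights.} The Fourier transform of $\Theta^3$ is non-negative. For $|\lambda|\le1/t$, the sign property in (a), together with (b), gives
\[
\widehat{\Theta^3}(\lambda)=\int\Theta^3-\int(1-\cos\lambda r)\Theta^3(r)\,dr
\ge\int\Theta^3-\frac{\e^2}{2t^2}|\Theta|_3^3\ge cK(\e).
\]
For the same $\lambda$, $|\int_0^tw(s)e^{i\lambda s}ds|\ge w_0t\cos1$. Plancherel's formula yields (c).
\end{proof}

\subsection{Proof of the criterion}

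We use two standard Gaussian inequalities. A variable $Y$ in the sum of the first $n$ chaoses satisfies $\|Y\|_4\le3^{n/2}\|Y\|_2$ (hypercontractivity, see \cite{Nu}). A centered $Y\in\mathbb D^{1,p}$, $p\ge2$, satisfies $\|Y\|_p\le C_p\|\,|DY|\,\|_p$, where $|DY|$ is the Hilbert norm of the Malliavin derivative \cite{Pi}.

\medskip
\begin{proof}[Proof of Theorem \ref{gauss}]
\emph{Step 0: setup.} Regard $\Theta(s-s')$ as a kernel, and let $\preceq$ be the positive semidefinite order. Condition (C) and Schur's product theorem give, for pointwise powers,
\begin{equation}\label{schur}
L^{-k}\Theta^k\preceq\Gamma^k\preceq L^k\Theta^k,\qquad k\ge1.
\end{equation}
In particular $v_s:=\|\Delta_s\|_2$ is comparable to $V(\e)^{1/2}$, uniformly in $s$.

\step{Step 1: sufficient condition.} The variable $Y=\e^{-1}\int_t^{t'}F(\Delta_s)\,ds$ is centered. By \eqref{schur} and Young's inequality,
\[
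|DY|^2=\e^{-2}\iint_{[t,t']^2} F'(\Delta_s)F'(\Delta_{s'})\Gamma(s,s')\,ds\,ds'\le L\e^{-2}|\Theta|_1\int_t^{t'}F'(\Delta_s)^2\,ds .
\]
Lemma \ref{cube}(a) then gives $\|Y\|_p^2\le C_p(t'-t)V(\e)^m/\e$. By Kolmogorov's criterion,
\begin{equation}\label{upper}
\Big\|\sup_{t\le T}|[X,m]_\e(t)|\Big\|_p^2\le C_pV(\e)^m/\e .
\end{equation}
Thus (i) implies (ii). Clearly (ii) implies (iii).

\step{Step 2: the third chaos controls the higher ones.} Fix $t>0$ and write $S=[X,m]_\e(t)$. Expand $F=\sum_{k\text{ odd}}a_kH_k$ in orthonormal Hermite polynomials. Then
\[
\sqrt6\,a_3=\E|N|^{m+3}-3\E|N|^{m+1}=(m-1)\E|N|^{m+1}\ne0 .
\]
The component of $S$ in the $k$th chaos is $S_k=a_k\e^{-1}\int_0^tv_s^mH_k(\Delta_s/v_s)\,ds$, and
\[
\E S_k^2=a_k^2\e^{-2}\int_0^t\!\!\int_0^t(v_sv_{s'})^{m-k}\Gamma^k(s,s')\,ds\,ds'.
\]
Put $A(\e)=\e^{-2}V(\e)^{m-3}K(\e)$. By \eqref{schur} and Lemma \ref{cube}(c) with $w(s)=v_s^{m-3}$,
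\begin{equation}\label{lower}
\E S^2\ge\E S_3^2\ge c\,tA(\e).
\end{equation}
For $k\ge5$, use $|\Gamma|^k\le(v_sv_{s'})^{k-4}\Gamma^4$, then \eqref{schur} with exponent $4$, then Lemma \ref{cube}(a),(b). With $C$ independent of $k$,
\[
\E S_k^2\le Ca_k^2\,t\,\e^{-2}V(\e)^{m-4}\int\Theta^4\le Ca_k^2\,tA(\e)\le Ca_k^2\,\E S^2 .
\]
So for every $n\ge3$, $S/\|S\|_2$ is the sum of a variable of $L^4$ norm at most $3^{n/2}$ and a variable of squared $L^2$ norm at most $C\sum_{k>n}a_k^2$. Hence the variables $S^2/\E S^2$ are uniformly integrable as $\e\to0$.

Suppose $S$ is bounded in probability. Then $\E S^2$ is bounded, since otherwise $S^2/\E S^2$ would tend to zero in probability along a sequence while keeping mean one. It follows also that convergence of $S$ in probability implies its convergence in $L^2$.

\step{Step 3: the third chaos tends weakly to zero.} By (C), the map $X(t)-X(s)\mapsto B(t)-B(s)$ extends to an isomorphism $\mathcal U$ between the closed linear spans of the increments. Let $\eta$ be a finite combination of increments of $B$, normalized so that $Y=\mathcal U^*\eta$ has variance one. Such $Y$ are dense in the unit sphere, so the variables $H_3(Y)$ are total in the third chaos.

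We have $\E[Y\Delta_s]=g(s+\e)-g(s)$, where $g$ is a finite combination of translates of $V$. This $g$ has bounded variation, and $|g(s+\e)-g(s)|\le CV(\e)$. Thus
\[
|\E[S_3H_3(Y)]|\le\frac C\e V(\e)^{(m-3)/2}\int_0^t|g(s+\e)-g(s)|^3\,ds\le CV(\e)^{(m+1)/2}\to0 .
\]
Under (iii), $S_3$ converges in $L^2$ by Step 2. Its limit must be zero, and \eqref{lower} gives $A(\e)\to0$.

\step{Step 4: conclusion.} Concavity gives $K(\e)\ge\e^4V'(\e)^3/4$. Hence, for almost every $\e$,
\[
(V^{m/3})'(\e)\le CA(\e)^{1/3}\e^{-2/3}.
\]
Integrating from $0$ to $r$, we obtain $V(r)^m\le Cr\sup_{\e\le r}A(\e)$. So (iii) implies (i). If $S$ is only bounded in probability, then $A$ is bounded by Step 2, and $V(r)^m=O(r)$. The converse is contained in \eqref{upper}.
\end{proof}

\subsection{Scope of the hypotheses}

Sufficiency also holds under a different condition. The Hermite expansion gives $|\E[F(\Delta_s)F(\Delta_{s'})]|\le C\delta^{2m-2}(\e)|\Gamma(s,s')|$ for any centered Gaussian process. So the variation is zero whenever
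\begin{equation}\label{D}
\delta^{2m-2}(\e)\int_0^T\!\!\int_0^T|\Gamma(s,s')|\,ds\,ds'=o(\e^2).
\end{equation}
The proof of \cite[Theorem 8]{RV} derives \eqref{D} from its hypotheses. That theorem therefore holds for all real $m>1$ too.

Some structural assumption is unavoidable.

\begin{proposition}
For general stationary Gaussian processes, $\delta(r)=o(r^{1/6})$ is neither sufficient nor necessary for $[X,3](T)=0$.
\end{proposition}

\begin{proof}
Take $T=2\pi$ and independent standard normal variables $\xi_k,\xi_k'$, $k\ge1$.

For $X(t)=\sum2^{-k/3}(\xi_k\cos2^kt+\xi_k'\sin2^kt)$ we have $\delta(r)=O(r^{1/3})$. Here $\Gamma(s,s')=\sum b_k\cos2^k(s-s')$ with $b_k=2^{1-2k/3}(1-\cos2^k\e)\ge0$. So $\Gamma^3$ is a non-negative combination of cosines, with constant term at least $\frac34b_k^2b_{k+1}$. At $\e=2^{-k}$ this gives $\E[X,3]_\e(T)^2\ge6\e^{-2}\iint\Gamma^3\ge c$. By hypercontractivity, there is no convergence to zero in probability.

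For $X(t)=\sum k^{-2}(\xi_k\cos3^kt+\xi_k'\sin3^kt)$ we have $\delta(3^{-k})\ge ck^{-2}$. Yet $X(t+\pi)=-X(t)$, so $[X,3]_\e(T)=0$ for every $\e$.
\end{proof}

We do not know whether monotonicity of $\delta$ alone can replace (C) in the homogeneous case when $m\ge3$.

\section{Non-Gaussian case\label{NGC}}

Let $W$ be a Brownian motion in a filtration $(\mathcal F_t)$, let $\sigma$ be progressively measurable, and put $M=\int\sigma\,dW$. After enlarging the probability space, every continuous martingale starting at zero with absolutely continuous bracket has this form. For a deterministic kernel $G$, set
\[
X(t)=\int_0^{T'}G(t,u)\,dM(u),\qquad h_s(u)=G(s+\e,u)-G(s,u).
\]

\subsection{The sufficient condition}

\begin{description}
\item[(K)] $G(t,u)=0$ for $u>t$. There are $\gamma>1/2$ and a function $\bar\delta$ such that, for all $s$ and all $\ell\ge\e$,
\[
|h_s|_2\le\bar\delta(\e),\qquad|h_s\mathbf 1_{[0,s-\ell]}|_2\le\bar\delta(\e)(\e/\ell)^\gamma .
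\]
\item[(M$_\beta$)] For some $p>2m$, $\sup_u\|\sigma_u\|_p<\infty$ and $\|\sigma_u-\sigma_v\|_p\le C|u-v|^\beta$.
\end{description}

The kernel $(t-u)_+^{H-1/2}$, $H<1/2$, satisfies (K) with $\bar\delta(\e)=C\e^H$ and $\gamma=1-H$. A volatility that is an It\^o process with bounded coefficients and bounded initial value satisfies (M$_{1/2}$).

\begin{theorem}\label{mart}
Let $m>1$ be real and $0\le\beta\le1/2$. Under (K) and (M$_\beta$), for $t\le t'\le T$,
\begin{equation}\label{martbound}
\|[X,m]_\e(t')-[X,m]_\e(t)\|_2\le C\,\bar\delta(\e)^m\e^{\beta-1}(t'-t)^{1-\beta}.
\end{equation}
In particular, if $\bar\delta(r)=o(r^{(1-\beta)/m})$, then $X$ has zero odd $m$th variation in mean square.
\end{theorem}

\begin{proof}
\emph{Step 0: setup.} For $u<0$ set $\sigma_u=\sigma_0$, $\mathcal F_u=\mathcal F_0$ and $h_s(u)=0$. Write $\bar\delta=\bar\delta(\e)$ and, for integers $j,n\ge0$,
\[
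Z_s=\int h_s\,dW,\qquad\ell_j=2^j\e,\qquad s_j=s-\ell_j,\qquad\eta_n=\e^\beta2^{-n(\gamma-\beta)} .
\]
Since $\gamma>\beta$, we have $\sum_{j\ge n}\ell_j^\beta2^{-j\gamma}\le C\eta_n$. We freeze $\sigma$ at time $s_n$. Only $n=0$ is needed here, but Theorem \ref{limit} uses all $n$. The constants in this proof do not depend on $n$.

\step{Step 1: freezing.} We have $\Delta_s=\sigma_{s_n}Z_s+P_s+R_s$, where
\begin{align*}
P_s&=\int_{s_n}^{s+\e}h_s(u)(\sigma_u-\sigma_{s_n})\,dW_u,\\
R_s&=\sum_{j\ge n}\Big[\int_{s_{j+1}}^{s_j}h_s(u)(\sigma_u-\sigma_{s_{j+1}})\,dW_u+(\sigma_{s_{j+1}}-\sigma_{s_n})\int_{s_{j+1}}^{s_j}h_s\,dW\Big].
\end{align*}
All the integrands are adapted. By the inequalities of Burkholder, Minkowski and H\"older, the $j$th bracket has $L^{2m}$ norm at most $C\ell_j^\beta\bar\delta2^{-j\gamma}$. Treating $P_s$ in the same way, we get
\begin{equation}\label{freeze}
\|P_s\|_{2m}\le C\bar\delta\,\ell_n^\beta,\qquad\|R_s\|_{2m}\le C\bar\delta\,\eta_n .
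\end{equation}

\step{Step 2: conditional expectations of the frozen term.} Put $a_u=F(\sigma_u)$ and
\[
\xi_s=F(\sigma_{s_n}Z_s)=a_{s_n}F(Z_s).
\]
The process $a$ is bounded and $\beta$-H\"older in $L^{p/m}$, where $p/m>2$. In particular $\|\xi_s\|_2\le C\bar\delta^m$.

Let $\E_j$ denote conditional expectation given $\mathcal F_{s_j}$. The variable $Z'=\int_{s_j}^{s+\e}h_s\,dW$ is symmetric and independent of $\mathcal F_{s_j}$, so $\E_jF(Z')=0$. Using (K) and
\begin{equation}\label{lip}
|F(x)-F(y)|\le m(|x|+|y|)^{m-1}|x-y|,
\end{equation}
we get $\|\E_jF(Z_s)\|_q\le C_q\bar\delta^m2^{-j\gamma}$ for every $q<\infty$.

If $j\le n$, the factor $a_{s_n}$ is $\mathcal F_{s_j}$-measurable. If $j>n$, write $a_{s_n}=a_{s_j}+\sum_{i=n}^{j-1}(a_{s_i}-a_{s_{i+1}})$, and condition the $i$th term of $\xi_s$ first on $\mathcal F_{s_i}$. In both cases H\"older's inequality yields
\begin{equation}\label{mix}
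\|\E_j\xi_s\|_2\le C\bar\delta^m\Big(2^{-j\gamma}+\sum_{i\ge n}\ell_i^\beta2^{-i\gamma}\Big)\le C\bar\delta^m(2^{-j\gamma}+\eta_n).
\end{equation}

\step{Step 3: orthogonality.} We claim that for every interval $I\subset[0,T]$,
\begin{equation}\label{frozen}
\Big\|\int_I\xi_s\,ds\Big\|_2\le C\bar\delta^m\big(\sqrt{\e|I|}+\eta_n|I|\big).
\end{equation}
This is immediate if $|I|\le\e$. Otherwise let $J$ be the first index with $\ell_J\ge|I|$, and write
\[
\xi_s=(\xi_s-\E_0\xi_s)+\sum_{j<J}(\E_j-\E_{j+1})\xi_s+\E_J\xi_s .
\]
The $j$th term of the sum is $\mathcal F_{s-\ell_j}$-measurable and orthogonal to $L^2(\mathcal F_{s-2\ell_j})$. Its values at $s$ and $s'$ are therefore orthogonal when $|s-s'|\ge\ell_j$. The same holds for the first term when $|s-s'|\ge2\e$. Bound the last term by the triangle inequality. By \eqref{mix}, the left side of \eqref{frozen} is at most
\[
C\bar\delta^m\sum_{j\le J}\sqrt{\ell_j|I|}\,(2^{-j\gamma}+\eta_n).
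\]
Since $\gamma>1/2$ and $\ell_J\le2|I|$, the claim follows.

\step{Step 4: conclusion.} Take $n=0$. By \eqref{freeze} and \eqref{lip}, $\|F(\Delta_s)-\xi_s\|_2\le C\bar\delta^m\e^\beta$. Together with \eqref{frozen} and $\|F(\Delta_s)\|_2\le C\bar\delta^m$, this gives
\[
\Big\|\int_IF(\Delta_s)\,ds\Big\|_2\le C\bar\delta^m\min\big(|I|,\sqrt{\e|I|}+\e^\beta|I|\big)\le C\bar\delta^m\e^\beta|I|^{1-\beta},
\]
which is \eqref{martbound}.
\end{proof}

\subsection{Processes with non-zero odd variation}

Let $W$ be two-sided, with the filtration generated by its past increments. Take $H,\beta\in(0,1/2)$ and a function $\phi\in C^2(\R)$ that is bounded together with its first two derivatives. Define
\begin{equation}\label{example}
U_t=\int_\R\big[(t-v)_+^{\beta-\frac12}-(-v)_+^{\beta-\frac12}\big]dW_v,\qquad X(t)=\int_0^t(t-u)^{H-\frac12}\phi(U_u)\,dW_u .
\end{equation}
Thus $U$ is a multiple of an fBm of index $\beta$. Conditions (K) and (M$_\beta$) hold, and $X$ has a continuous version by Kolmogorov's criterion. Set
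\[
k(u)=(1-u)_+^{H-\frac12}-(-u)_+^{H-\frac12},\qquad\psi(u)=\int_{-\infty}^u(u-v)^{\beta-\frac12}k(v)\,dv,
\]
and $I(H,\beta)=\int_{-\infty}^1k^2(u)\psi(u)\,du$. Since $k\in L^1\cap L^2$, the function $\psi$ is bounded and tends to zero at $-\infty$.

\begin{theorem}\label{limit}
For the process \eqref{example} and every real $m>1$,
\[
\e^{1-mH-\beta}[X,m]_\e(t)\longrightarrow\kappa\int_0^t|\phi(U_s)|^{m-1}\phi'(U_s)\,ds,
\]
where $\kappa=m(m-1)\,\E|N|^{m-1}\,|k|_2^{m-3}I(H,\beta)$. The convergence holds in mean square for each $t$, and uniformly on $[0,T]$ in probability.
\end{theorem}

\begin{proof}
\emph{Step 0: setup.} Keep the notation of the previous proof, fix $n$, and put $g=|\phi|^{m-1}\phi'$. For $u\ge0$ we have $h_s(u)=\e^{H-1/2}k((u-s)/\e)$. By \eqref{frozen} and $\beta<1/2$,
\begin{equation}\label{neg}
\limsup_{\e\to0}\e^{-mH-\beta}\Big\|\int_0^t\xi_s\,ds\Big\|_2\le C2^{-n(\gamma-\beta)}.
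\end{equation}
It remains to study $F(\Delta_s)-\xi_s$. By \eqref{freeze} and \eqref{lip}, its $L^2$ norm is $O(\e^{mH+\beta})$, with a constant depending on $n$. We may therefore discard $s\le\sqrt\e$.

\step{Step 1: linearization.} With $q=\min(m,2)>1$,
\[
|F(x+y)-F(x)-F'(x)y|\le C(|x|+|y|)^{m-q}|y|^q .
\]
Apply this with $x=\sigma_{s_n}Z_s$ and $y=P_s+R_s$. By \eqref{freeze}, the remainder is $O(\e^{mH+q\beta})$ in $L^2$. Also $\|F'(x)R_s\|_2\le C\e^{mH+\beta}2^{-n(\gamma-\beta)}$, with $C$ independent of $n$.

In the remaining term $F'(x)P_s=|\sigma_{s_n}|^{m-1}F'(Z_s)P_s$ we make three replacements.
\begin{itemize}
\item Replace $P_s$ by $\phi'(U_{s_n})\int_{s_n}^{s+\e}h_s(u)(U_u-U_{s_n})\,dW_u$. By Taylor's formula, the difference is $O(\e^{H+2\beta})$ in every $L^p$.
\item Replace $Z_s$ by $\e^{H-1/2}\int_\R k((u-s)/\e)\,dW_u$. The difference is Gaussian, of size $O(\e^H(\e/s)^\gamma)$.
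\item Replace $g(U_{s_n})$ by $g(U_s)$. Here $g$ is bounded and uniformly continuous.
\end{itemize}
Each replacement costs $o(\e^{mH+\beta})$ in $L^2$, uniformly in $s\ge\sqrt\e$. We obtain
\begin{equation}\label{lin}
\big\|\e^{-mH-\beta}(F(\Delta_s)-\xi_s)-g(U_s)\zeta^\e(s/\e)\big\|_2\le C2^{-n(\gamma-\beta)}+o(1).
\end{equation}
Here $\zeta^\e$ is the process
\[
\zeta(r)=F'\Big(\int_\R k(u-r)\,dW_u\Big)\int_{r-2^n}^{r+1}k(u-r)(U_u-U_{r-2^n})\,dW_u,
\]
computed from the Brownian motion $\e^{-1/2}W_{\e\,\cdot}$ in place of $W$.

\step{Step 2: averaging.} The process $\zeta$ is stationary and has all moments. It is ergodic, being a factor of the shift of Brownian increments. Let $\kappa_n=\E\zeta(0)$. By the mean ergodic theorem, $\int_a^b\zeta^\e(s/\e)\,ds\to(b-a)\kappa_n$ in $L^2$. Approximate the bounded process $g(U_s)$ by step processes, uniformly in $s$ in the $L^4$ norm. This gives
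\begin{equation}\label{erg}
\int_0^tg(U_s)\zeta^\e(s/\e)\,ds\to\kappa_n\int_0^tg(U_s)\,ds\quad\text{in }L^2 .
\end{equation}

\step{Step 3: the constant.} Let $Y_u=\int_{-\infty}^uk\,dW$. The second factor of $\zeta(0)$ lies in the second chaos. Since $\E|N|^{m+1}=m\E|N|^{m-1}$, the projection of $F'(Y_1)=m|Y_1|^{m-1}$ on that chaos is
\[
\tfrac12c_m(Y_1^2-|k|_2^2)=c_m\int_{-\infty}^1k(u)Y_u\,dW_u,\qquad c_m=m(m-1)\E|N|^{m-1}|k|_2^{m-3}.
\]
For $u\ge-2^n$ we have $\E[Y_u(U_u-U_{-2^n})]=\psi(u)-\psi(-2^n)$. The It\^o isometry gives
\[
\kappa_n=c_m\int_{-2^n}^1k^2(u)\big(\psi(u)-\psi(-2^n)\big)\,du\longrightarrow\kappa .
\]
Combine \eqref{neg}, \eqref{lin} and \eqref{erg}, letting $\e\to0$ and then $n\to\infty$. This proves the mean-square convergence. Since $2(1-\beta)>1$, \eqref{martbound} makes the normalized processes tight in $C[0,T]$, and uniform convergence in probability follows.
\end{proof}

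\begin{corollary}\label{sharp}
Take $\phi=2+\tanh$ in \eqref{example}.
\begin{description}
\item[(a)] If $H=\beta=1/4$, the cubic variation exists and is strictly increasing:
\[
[X,3](t)=3|k|_2^2\Big(\frac\pi2+\log2-2\Big)\int_0^t\phi^2(U_s)\phi'(U_s)\,ds .
\]
\item[(b)] Let $m>1$. For every $\beta\in(\max(0,1-\frac m2),\frac12)$ outside a set of isolated points, the choice $H=(1-\beta)/m$ gives a strictly monotone odd $m$th variation.
\item[(c)] Let $0\le\beta<\frac12$ and $0<H<\min(\frac12,\frac{1-\beta}m)$. There is a process satisfying (M$_\beta$), and (K) with $\bar\delta(r)=Cr^H$, for which $|[X,m]_\e(t)|\to\infty$ in probability for every $t>0$.
\end{description}
\end{corollary}

\begin{proof}
(a) When $H=\beta$ we have $Y_1=U_1-U_0$, so $\psi(u)-\psi(u')=\E[(U_1-U_0)(U_u-U_{u'})]$. The fBm covariance and $\psi(-\infty)=0$ give $\psi(u)=\frac12|k|_2^2(|u|^{1/2}-|1-u|^{1/2})$. Hence
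\[
\frac{2I(\frac14,\frac14)}{|k|_2^2}=\int_0^1\frac{\sqrt u-\sqrt{1-u}}{\sqrt{1-u}}\,du-\int_0^\infty\big(w^{-\frac14}-(1+w)^{-\frac14}\big)^2\big(\sqrt{1+w}-\sqrt w\big)\,dw .
\]
The first integral is $\pi/2-1$. The substitutions $w=\sinh^2x$ and then $z=\sqrt{1-e^{-4x}}$ turn the second into
\[
2\int_0^\infty\big(1-\sqrt{1-e^{-4x}}\big)\,dx=\int_0^1\frac{z\,dz}{1+z}=1-\log2 .
\]
Finally $\kappa=6I(\frac14,\frac14)$, and $\pi/2+\log2-2>0.26$.

(b), (c) The double integral defining $I$ converges absolutely and locally uniformly for complex parameters with $0<\Re H<1/2$ and $0<\Re\beta<1-\Re H$. So $I$ is analytic there. At $\beta=1/2$ and for $u<1$,
\[
\psi(u)=-\frac{(1-u)^{H+1/2}-(-u)_+^{H+1/2}}{H+1/2}<0,
\]
so $I(H,1/2)<0$. The zeros of $\beta\mapsto I((1-\beta)/m,\beta)$ are therefore isolated, which proves (b).

For fixed $H$, the zeros of $I(H,\cdot)$ are isolated too. For (c), choose $\beta'$ with $\beta<\beta'<\min(\frac12,1-mH)$ and $I(H,\beta')\ne0$, and apply Theorem \ref{limit} with $\beta'$.
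\end{proof}

Part (c) shows that the exponent in Theorem \ref{mart} is sharp whenever $\beta<1/2$ and $(1-\beta)/m\le1/2$. For $\beta=1/2$, sharpness follows from Theorem \ref{gauss} with $\sigma\equiv1$. We make no claim of sharpness when $m<2$ and $\beta<1-m/2$.

The process in (a) meets all the hypotheses of \cite[Theorem 12]{RV} with $m=3$. Its bracket satisfies $1\le d[M]/dt\le9$. The associated Gaussian process is a multiple of the Riemann--Liouville fBm with $H=1/4>1/6$. For $s<t$, the mixed derivative of its covariance is $O(s^{-1/4}t^{-5/4}+(t-s)^{-3/2})$. This has mass $O(\e^{-1/2})$ on $\{t-s\ge\e\}$, within the required $O(\e^{-2/3})$. The remaining kernel hypothesis follows from
\[
\int\Big(\int|h_s(u)|\,ds\Big)^2du\le T'|k|_1^2\,\e^{1+2H}.
\]
That theorem is thus false as stated. Step 0 of its proof applies the It\^o isometry to iterated integrals in which a $d[M]$ integration comes after a $dM$ integration. When $[M]$ is random, such integrals need not even be centered.

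\subsection{General kernels}

For odd integer powers and a slightly smoother bracket, condition (K) can be dropped.

\begin{proposition}\label{general}
Let $m\ge3$ be odd and $\sup_u\|\sigma_u\|_{2m}<\infty$. Assume that $\sigma^2\in\mathcal H^\theta(0,T')$ almost surely, for some $\theta>1/2$. Assume that the Gaussian process $\int G(\cdot,u)\,dW_u$ satisfies either \eqref{D}, or (C) with $\delta(r)=o(r^{1/(2m)})$. Then $[X,m]=0$.
\end{proposition}

\begin{proof}
Here $\delta$ and $\Gamma$ refer to the Gaussian process. Let $I_l$ be the $l$-fold iterated integral with respect to $M$ over the ordered simplex, and let $A_s=\int h_s^2\sigma^2\,du$. It\^o's formula for Hermite polynomials gives
\[
\Delta_s^m=\sum_{2j+l=m}\frac{m!}{2^jj!}A_s^j\,I_l(h_s^{\otimes l}).
\]
By induction on $l\le m$, the inequalities of Burkholder, Minkowski and H\"older give $\|I_l(f)\|_{2m/l}\le C\|f\|_{L^2}$.

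We may assume $\theta<1$. Then $\sigma_u^2=\sum_{n\ge0}c_n\cos(\pi nu/T')$, where $Q:=\sum(1+n)^{2\theta}c_n^2$ is finite almost surely. Consequently
\[
A_s^j=\sum_{\mathbf n=(n_1,\dots,n_j)}c_{n_1}\cdots c_{n_j}w_{\mathbf n}(s),
\]
with deterministic weights $|w_{\mathbf n}|\le\delta^{2j}(\e)$. Put $Y_{\mathbf n}=\e^{-1}\int_0^tw_{\mathbf n}(s)I_l(h_s^{\otimes l})\,ds$. Then
\[
\E Y_{\mathbf n}^2\le C\e^{-2}\int_0^t\!\!\int_0^t w_{\mathbf n}(s)w_{\mathbf n}(s')\Gamma^l(s,s')\,ds\,ds'.
\]
Since $l\ge1$, this tends to zero uniformly in $\mathbf n$, either by \eqref{D} or by \eqref{schur} and Lemma \ref{cube}(a). By the Cauchy--Schwarz inequality,
\[
\Big|\e^{-1}\int_0^tA_s^jI_l(h_s^{\otimes l})\,ds\Big|^2\le Q^j\sum_{\mathbf n}Y_{\mathbf n}^2\prod_i(1+n_i)^{-2\theta}.
\]
The last sum tends to zero in $L^1$, because $2\theta>1$.
\end{proof}

Corollary \ref{sharp}(c), with $\theta<\beta<1/2$ and $1/(2m)<H<(1-\beta)/m$, shows that the proposition fails for every $\theta<1/2$.

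\section{Stochastic calculus\label{STOCH}}

In this section $X=B$ is the homogeneous Gaussian process of a concave model, so $X(0)=0$ and $\delta^2=V$. The symmetric integral $\int_0^tg(X)\,d^\circ X$ is the limit in probability of
\[
\mathcal I_\e(g)=\frac1{2\e}\int_0^t\big(g(X(s))+g(X(s+\e))\big)\Delta_s\,ds .
\]
The error in the chain rule is an antisymmetric function of $X(s)$ and $X(s+\e)$. We bound all such functionals at once.

\begin{theorem}\label{anti}
Let $\varphi(x,z)$ be a Borel function, odd in $z$, such that
\[
\|\varphi\|_\e^2:=\int_\R\E\big[(1+N^2)\varphi(x,\delta(\e)N)^2\big]dx<\infty .
\]
Then, with $C$ depending only on $V$ and $T$,
\[
\E\Big(\frac1\e\int_0^t\varphi\Big(\frac{X(s)+X(s+\e)}2,\Delta_s\Big)ds\Big)^2\le\frac C\e\,\|\varphi\|_\e^2 .
\]
\end{theorem}

For $\varphi(x,z)=g(x)F(z)$ the bound is $C|g|_2^2\,\delta^{2m}(\e)/\e$. So the condition of Theorem \ref{gauss} also makes the weighted variations vanish, for all square-integrable weights.

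\begin{corollary}\label{ito}
For locally absolutely continuous $f$, consider the formula
\begin{equation}\label{itof}
f(X(t))=f(0)+\int_0^tf'(X)\,d^\circ X,\qquad t\le T.
\end{equation}
\begin{description}
\item[(a)] If $\delta(r)=o(r^{1/6})$, then \eqref{itof} holds whenever $f'\in\mathcal H^2_{\rm loc}$, in particular for $f\in C^3$. Otherwise $\int_0^tX^2\,d^\circ X$ exists for no $t>0$.
\item[(b)] If $\delta(r)=O(r^H)$ with $1/6<H\le1/2$, then \eqref{itof} holds whenever $f'\in\mathcal H_{\rm loc}^{1/(2H)-1}$.
\item[(c)] Let $X$ be fBm with $H<1/2$, let $t>0$, and let $0\le\theta<\frac1{2H}-1$. Then $\int_0^tg(X)\,d^\circ X$ fails to exist for some $g\in\mathcal H^\theta$.
\end{description}
\end{corollary}

For example, (b) gives $|X(t)|=\int_0^t\sgn(X)\,d^\circ X$ for fBm with $1/3<H\le1/2$.

\medskip
\begin{proof}[Proof of Theorem \ref{anti}]
\emph{Step 0: setup.} Let $Y_1,\dots,Y_n$, $n\ge2$, be the increments of $X$ over consecutive intervals covering $[a,b]$. By concavity, $\E[Y_iY_j]\le0$ for $i\ne j$. If $Y_i$ corresponds to $[u,v]$, the $i$th row sum of the covariance matrix is
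\[
r_i=\tfrac12\big[V(v-a)-V(u-a)+V(b-u)-V(b-v)\big]\ge0 .
\]
It is at least $\frac12\Var Y_i$ when $i=1$ or $i=n$. Therefore
\begin{equation}\label{dom}
\Var\sum c_iY_i=\sum r_ic_i^2-\sum_{i<j}\E[Y_iY_j](c_i-c_j)^2\ge\tfrac12\big(c_1^2\Var Y_1+c_n^2\Var Y_n\big).
\end{equation}

Now fix a grid $t_j=t_0+j\e$ with $t_0>0$. Write $\delta=\delta(\e)$, $V_k=V(k\e)$, $D_j=X(t_{j+1})-X(t_j)$ and $\bar X_j=\frac12(X(t_j)+X(t_{j+1}))$. For $k\ge1$, the correlation $\rho_k$ of $D_0$ and $D_k$ is non-positive. Telescoping gives $\sum_{k\ge1}|\rho_k|\le1/2$.

\step{Step 1: a bound uniform in the frequency.} Let $\omega$ be an odd complex function, and set $\|\omega\|_*^2=\E[(1+N^2)|\omega(N)|^2]$. We claim that for every real $\lambda$,
\begin{equation}\label{freq}
\E\Big|\sum_{j=0}^{n-1}e^{i\lambda\bar X_j}\omega(D_j/\delta)\Big|^2\le28\,n\|\omega\|_*^2 .
\end{equation}
Let $A_k=\E[e^{i\lambda(\bar X_k-\bar X_0)}\omega(D_k/\delta)\overline{\omega(D_0/\delta)}]$. Clearly $|A_0|,|A_1|\le\|\omega\|_*^2$. For $k\ge2$ put $Y=\bar X_k-\bar X_0$. Direct calculation and concavity give
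\begin{gather*}
\E[YD_0]=\E[YD_k]=b:=\tfrac14(V_{k+1}-V_{k-1})\in[0,V_1/2],\\
\Var Y=\tfrac14(2V_k+V_{k+1}+V_{k-1})-\tfrac12V_1\ge V_{k-1}+2b-\tfrac12V_1 .
\end{gather*}
Thus $Y=p(D_0+D_k)/\delta+Y'$, where $p=b/(\delta(1+\rho_k))$ and $Y'$ is independent of $(D_0,D_k)$. Since $1+\rho_k\ge1/2$, both $p^2$ and $2p^2(1+\rho_k)$ are at most $4b^2/V_1\le2b$. Hence
\[
\Var Y'=\Var Y-2p^2(1+\rho_k)\ge V_{k-1}/2\ge V_{k+1}/6 .
\]

The function $e^{i\lambda py}\omega(y)$ has odd part $\cos(\lambda py)\omega(y)$ and even part $i\sin(\lambda py)\omega(y)$, and likewise with $\bar\omega$. In $A_k$, products of an odd and an even part have mean zero. The product of the odd parts has mean at most $|\rho_k|\|\omega\|_*^2$ in modulus, by Hermite expansion. For the even parts, the Cauchy--Schwarz inequality gives the bound $\lambda^2p^2\|\omega\|_*^2$. Including the factor $\E e^{i\lambda Y'}$, we get
\[
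\frac{|A_k|}{\|\omega\|_*^2}\le|\rho_k|+2b\lambda^2e^{-\lambda^2V_{k+1}/12}\le|\rho_k|+\frac12\int_{V_{k-1}}^{V_{k+1}}\lambda^2e^{-\lambda^2y/12}\,dy .
\]
The sum over $k\ge2$ is at most $\frac12+12$. The left side of \eqref{freq} is at most $n(|A_0|+2\sum_{k\ge1}|A_k|)$, which proves the claim.

\step{Step 2: an independent shift.} Apply \eqref{dom} to $X(t_0),D_0,\dots,D_{n-1}$. Their covariance matrix remains positive semidefinite when $V(t_0)/2$ is subtracted from its first entry. So $(X(t_j))_j$ has the law of $(\chi+X_j')_j$, where $\chi$ is centered normal with variance $V(t_0)/2$ and is independent of $X'$. The density of $\chi$ is at most $(\pi V(t_0))^{-1/2}$. By translation invariance of Lebesgue measure,
\[
\E\Big(\sum_{j<n}\varphi(\bar X_j,D_j)\Big)^2\le\frac1{\sqrt{\pi V(t_0)}}\,\E\int_\R\Big(\sum_{j<n}\varphi(x+\bar X_j,D_j)\Big)^2dx\le\frac{Cn\|\varphi\|_\e^2}{\sqrt{V(t_0)}} .
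\]
The last inequality is Plancherel's formula in $x$, followed by \eqref{freq} with $\omega(y)=\hat\varphi(\lambda,\delta y)$.

\step{Step 3: conclusion.} Let $\varphi_s$ be the integrand in the theorem. Concavity gives $V(s)\ge cs$, so Step 2 with $n=1$ shows that $\int_0^t\|\varphi_s\|_2\,ds<\infty$.

The quantity $\e^{-1}\int_a^{2a}\varphi_s\,ds$ is the average, over $t_0\in[a,a+\e)$, of the sums of $\varphi_{t_j}$ over the grid points in $[a,2a)$. The average number of these points is $a/\e$. By Jensen's inequality and Step 2,
\[
\Big\|\e^{-1}\int_a^{2a}\varphi_s\,ds\Big\|_2\le Ca^{1/4}\e^{-1/2}\|\varphi\|_\e .
\]
Summing over $a=2^{-k}t$, $k\ge1$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ito}]
\emph{Step 1: the formula.} Under the hypothesis of (a) or (b), $X$ has continuous paths. By localization we may assume that $f$ has compact support. Put
\[
\varphi(x,z)=f(x+\tfrac z2)-f(x-\tfrac z2)-\tfrac z2\big(f'(x+\tfrac z2)+f'(x-\tfrac z2)\big).
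\]
This function is odd in $z$. Since $\e^{-1}\int_0^t(f(X(s+\e))-f(X(s)))\,ds\to f(X(t))-f(0)$, Theorem \ref{anti} reduces \eqref{itof} to the estimate $\|\varphi\|_\e^2=o(\e)$.

We have $\hat\varphi(\lambda,z)=\widehat{f'}(\lambda)\,z\,q(\lambda z/2)$, where $q(y)=y^{-1}\sin y-\cos y$ satisfies $|q(y)|\le C\min(1,y^2)$. So, with $\delta=\delta(\e)$,
\[
\|\varphi\|_\e^2\le C\delta^2\int|\widehat{f'}(\lambda)|^2\min(1,|\lambda\delta|^4)\,d\lambda .
\]
This is $O(\delta^6)$ if $f'\in\mathcal H^2$. By dominated convergence it is $o(\delta^{2+2\theta})$ if $f'\in\mathcal H^\theta$ with $0\le\theta<2$. This proves (b) and the first half of (a).

For $f(x)=x^3$ we have $\varphi=-z^3/2$. So $\int_0^tX^2\,d^\circ X$ exists if and only if $[X,3](t)$ does, and Theorem \ref{gauss} completes (a).

\step{Step 2: an oscillating integrand.} For (c), extend the fBm to $\R$ and put
\[
G_s=X(s+1)-X(s-1),\qquad J_n=\int_0^ne^{i\lambda X(s)}G_s\,ds .
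\]
For centered jointly Gaussian variables,
\begin{equation}\label{shift}
\E\Big[e^{iY}\prod_lG_{s_l}\Big]=e^{-\frac12\Var Y}\,\E\prod_l\big(G_{s_l}+i\E[YG_{s_l}]\big).
\end{equation}
With $b(r)=\frac12(|r+1|^{2H}-|r-1|^{2H})$, it follows that
\[
\frac1n\E|J_n|^2\longrightarrow\int_\R e^{-\lambda^2|r|^{2H}/2}\big(\E[G_0G_r]-\lambda^2b(r)^2\big)\,dr .
\]
Since $|b(r)|\le C|r|$, the substitution $r=\lambda^{-1/H}y$ shows that this limit is positive for large $\lambda$. Fix such a $\lambda$.

In $\E|J_n|^4$, order the times as $s_1<s_2<s_3<s_4$. The phase $Y$ is then a combination of three consecutive increments, with outer coefficients $\pm\lambda$. By \eqref{shift} and \eqref{dom}, the integrand has modulus at most
\[
Ce^{-\frac14\Var Y}\le C\exp\big(-c(s_2-s_1)^{2H}-c(s_4-s_3)^{2H}\big).
\]
So $\E|J_n|^4\le Cn^2$. By the Paley--Zygmund inequality, $J_n/\sqrt n$ does not tend to zero in probability.

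\step{Step 3: conclusion of (c).} Take $\e=t/n$. Each $\mathcal I_\e$ is a continuous linear map from $\mathcal H^\theta$ to $L^0(\Omega)$, because $\|g(X(s))\|_2\le Cs^{-H/2}|g|_2$. If the integral existed for every $g\in\mathcal H^\theta$, these maps would be equicontinuous by the Banach--Steinhaus theorem. By linearity we may use complex $g$.

Let $\chi_0$ be smooth, compactly supported and equal to $1$ near $0$, and set
\[
g_\e(x)=\e^{1/2-H}\chi_0\big(x/\log(1/\e)\big)\exp(i\lambda\e^{-H}x).
\]
Its $\mathcal H^\theta$ norm is $O(\e^{1/2-H-H\theta}\log^{1/2}(1/\e))$, which tends to zero. With probability tending to one, the cutoff equals $1$ along the whole path. Without the cutoff, self-similarity shows that $\mathcal I_\e(g_\e)$ has the law of $\sqrt\e\,(J_n/2+R_n)$, where the boundary term $R_n$ is bounded in $L^2$. By Step 2 this does not tend to zero in probability, which contradicts equicontinuity.
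\end{proof}

\end{document}
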